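\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\par\textbf{Proof: }}{\hfill$\square$\par\medskip}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Zi}{\mathcal{Z}^{-1}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\PMMSE}{\mathrm{PMMSE}}
\newcommand{\CRB}{\mathrm{CRB}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
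\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\large\bf A Short Proof that the Fundamental Limitations in Feedback
Communication, Estimation, and Control over Gaussian Channels Coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Elia showed that optimal feedback communication over a Gaussian channel
with memory requires a Kalman filter (KF). They deduced that the information
rate equals both the decay rate of a Cram\'er-Rao bound (CRB) and a Bode integral
(BI), and that the optimal tradeoffs in communication, estimation, and control
coincide. We give a short, self-contained proof of this result, in finite horizon
and in steady state. The finite-horizon identities are read off from one Gaussian
density. The steady state is written down explicitly, and convergence to it
follows from one inequality, which holds because an initial channel state acts on
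the filter as a noise of finite energy. We use no existence or convergence theorem
for Riccati equations, no cheap control theory, and neither Bode's theorem nor the
Cover-Pombra theorem. The proof allows nonlinear feedback and removes one spectral
assumption. We also show by example that the steady-state BI has to be taken at
the innovation rather than at the channel output.
\end{abstract}

\section{Introduction}

Gaussian channels with noiseless feedback have been studied with three kinds of
tools: 1) \emph{estimation theory}, starting from the codes of Schalkwijk and
Kailath \cite{sk}; 2) \emph{information theory}, where Cover and Pombra \cite{cp}
characterized the finite-horizon capacity; and 3) \emph{control theory}, where
Elia \cite{elia} identified the rate with a Bode integral, and Yang, Kav\v{c}i\'c,
and Tatikonda \cite{ykt} showed that a KF suffices to process the feedback.

Liu and Elia \cite{le} tied the three together. Their main result has four parts,
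which are Propositions \ref{p:kf}--\ref{p:ss} below:
\begin{itemize}
\item the optimal feedback generator is a KF \cite[Prop.~2]{le};
\item the information and the input power can be expressed in terms of estimation
and control quantities \cite[Props.~1 and 3]{le};
\item the three optimal tradeoffs coincide \cite[Lemma~1~iii) and (T1)--(T3)]{le};
\item the system converges to a steady state, in which the information rate, the
decay rate of the CRB, and the BI all equal the logarithm of the degree of
instability of the encoder \cite[Props.~8 and 9]{le}.
\end{itemize}

Most of the difficulty lies in the last part, since the KF has no process noise
and starts from a singular covariance. The proof in \cite{le} block-diagonalizes
the system by a Sylvester equation and checks a convergence criterion of Gallivan,
Rao, and Van Dooren \cite{grv}. It then takes the stabilizing Riccati solution
from \cite{ksh}, the all-pass property from cheap control theory, and the BI from
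\cite{elia}. The tradeoffs for nonlinear designs rest on \cite{cp}.

Pieces of the result have other proofs. Kim \cite{kim} derives the closed-loop
spectrum and the rank of the Riccati solution, quoting \cite{ksh} for existence
and for convergence from a positive definite covariance. Wan \emph{et al}
\cite{wan} relate control and filtering limits through I-MMSE identities and the
algebraic Riccati equation. Bocquet \emph{et al} \cite{bocquet} treat singular
initial covariances by means of Lyapunov vectors, for invertible time-varying
dynamics with distinct exponents. The closest work is that of Su and Han
\cite[Thm.~2.1]{suhan}, who find the rate and power of encoders having only
unstable modes. They work with stationary noise, rescale the posterior precision
of the message, and obtain its limit from finite sections of a Toeplitz operator.
Our matrices $J_t$ and $\Omega$ have direct counterparts in their proof.

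The present proof consists of three observations. 1) Feedback only shifts each
output by a known amount, so the receiver always faces the same linear regression.
2) One subtraction gives any nonlinear scheme the second moments of a linear one.
This is the idea of the converse in \cite{cp}, and we include its proof. 3) The
error covariance $\Sigma_t$ of the KF and an explicit matrix $\Sigma$ satisfy
\begin{equation}\label{key}
\|\Sigma_t-\Sigma\|\le\kappa\rho^t\bigl(1+\|\Sigma_t\|^{1/2}\bigr)
\qquad\text{for some }\kappa<\infty,\ \rho<1,
\end{equation}
which forces first boundedness and then geometric convergence.

The first two observations are classical, and the main saving comes from the
third. It adapts a textbook argument for positive definite initial covariances
\cite[Sec.~4.4]{am}. What we add is that the directions missing from the initial
covariance act as square-summable noise. No rescaling or block-diagonalization is
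needed, and stable modes, repeated eigenvalues, and singular state matrices
require no separate treatment.

One formula of \cite{le} must be amended. The steady-state sensitivity function is
written there as the transfer function from the noise to the channel output, and
with that reading the BI identity can fail. We prove it for the sensitivity
function of the control system of \cite{le}, whose measurement is the innovation.
Remark~\ref{r:bode} gives a counterexample to the other reading and the exact
value of the other integral.

After an example in Section~\ref{s:ex} and the model in Section~\ref{s:model},
Sections~\ref{s:kf} and \ref{s:lim} treat the finite horizon and
Section~\ref{s:ss} treats the steady state. The Appendix contains a by-product on
the dimension of the message.

\textbf{Notations:} Time starts at $0$, a prime denotes transpose, and $y^t$ is
the column $(y_0,\dots,y_t)$. We write $K_y$ for the covariance of $y^T$,
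$h(\cdot)$ for differential entropy, and $\|\cdot\|$ for the Euclidean or spectral
norm. A matrix is stable if its spectral radius is less than one. Apart from basic
facts on entropy, Gaussian vectors, and linear algebra, we use only the rank-one
formulas
\begin{equation}\label{rank1}
\det(M+pq')=(1+q'M^{-1}p)\det M,\qquad
(M+pq')^{-1}=M^{-1}-\frac{M^{-1}pq'M^{-1}}{1+q'M^{-1}p}.
\end{equation}

\section{Motivating example: a memoryless channel}\label{s:ex}

Let $W\sim\calN(0,1)$ be observed as $a^tW+N_t$ in unit white Gaussian noise, with
$a>1$. After $t$ observations the posterior variance of $W$ is $1/J_t$, where
\[
J_t=1+\frac{a^{2t}-1}{a^2-1}.
\]
A transmitter with feedback can subtract the receiver's prediction of $a^tW$
without changing what the receiver learns. Its power is then
$a^{2t}/J_t\to a^2-1$. The information is $\frac12\log J_t$ and the CRB is
$1/J_t$. The innovation variance is $J_{t+1}/J_t\to a^2$, and the closed-loop pole
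is $aJ_t/J_{t+1}\to1/a$. Hence the limiting sensitivity function is
$(z-a)/(z-1/a)$, which has modulus $a$ on the unit circle. All three limitations
thus equal $\log a$.

\section{Channel model and coding structure}\label{s:model}

\subsection{The channel}

As in \cite{le}, the channel is
\begin{equation}\label{chan}
s_{t+1}=Fs_t+Gu_t,\qquad y_t=H's_t+u_t+N_t,\qquad s_0=0\in\mathbb{R}^m,
\end{equation}
where the $N_t$ are i.i.d.\ $\calN(0,1)$, the matrix $F$ is stable, and
$\Zi(z):=1+H'(zI-F)^{-1}G$ has no zeros in $|z|\ge1$. Over the horizon
$0,\dots,T$ this reads $y^T=\Zi u^T+N^T$, where the matrix $\Zi$ is lower
triangular with unit diagonal. Multiplying by $\mathcal Z$ gives the equivalent
channel with colored noise.

Call a square-integrable input $u^T$ \emph{admissible} if each $N_t$ is
independent of $(u^t,N^{t-1})$. This covers all encoders and controllers with
strictly causal feedback, including nonlinear and randomized ones. The directed
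information and the finite-horizon BI are
\[
I(u^T\to y^T):=\sum_{t=0}^TI(u^t;y_t\mid y^{t-1}),\qquad
\BI_T:=\tfrac12\log\det K_y .
\]
For an admissible input $h(y_t\mid u^t,y^{t-1})=h(N_t)$. Since Gaussian laws
maximize entropy for a given covariance,
\begin{equation}\label{maxent}
0\le I(u^T\to y^T)=h(y^T)-h(N^T)\le\BI_T,
\end{equation}
with equality on the right if $y^T$ is Gaussian.

\subsection{The coding structure}

A \emph{source} is a sequence $r_t=\gamma_t'W$, or $r^T=\Gamma W$, where
$W\sim\calN(0,I)$ is independent of the noise. A \emph{feedback generator} is a
sequence of measurable functions $\hat r_t=\hat r_t(y^{t-1})$ with
$\E\hat r_t^2<\infty$. Together they produce the admissible input
$u_t=r_t-\hat r_t$. The generator is \emph{linear} if $\hat r^T=-\calG y^T$ with
$\calG$ strictly lower triangular.

The structure $\bbS$ of \cite{le} has a linear generator and the source
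\[
x_{t+1}=Ax_t,\qquad r_t=C'x_t,\qquad x_0=W\in\mathbb{R}^{n+1},
\]
with $(A,C')$ observable. Its rate is $I(W;y^T)/(T+1)$ and its power is
$\E\|u^T\|^2/(T+1)$. For fixed $n$, let $C_{T,n}(\calP)$ be the supremum of the
rate at power at most $\calP$, and let $P_{T,n}(\calR)$ be the infimum of the
power at rate at least $\calR$.

\section{Necessity of the KF}\label{s:kf}

\subsection{Removing the feedback}

Fix a source. Let $\bar y^T:=\Zi r^T+N^T$ be the output without feedback, so that
$\bar y_t=b_t'W+N_t$, where $b_t'$ is row $t$ of $\Zi\Gamma$. Put
\[
J_t:=I+\sum_{\tau<t}b_\tau b_\tau',\qquad
\hat W_t:=J_t^{-1}\sum_{\tau<t}b_\tau\bar y_\tau .
\]
None of these depends on the generator.

\begin{lemma}\label{l:post}
For every generator, $y^{t-1}$ and $\bar y^{t-1}$ determine each other, and the
law of $W$ given either one is $\calN(\hat W_t,J_t^{-1})$.
\end{lemma}

\begin{pf}
Since $\bar y^T-y^T=\Zi\hat r^T$, the difference $\bar y_\tau-y_\tau$ is a
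function of $y^{\tau-1}$. The first claim follows by induction. Given
$(W,y^{\tau-1})$, the output $y_\tau$ is a known shift of
$N_\tau=\bar y_\tau-b_\tau'W$. Hence the joint density of $(W,y^{t-1})$ satisfies
\begin{equation}\label{dens}
-\log p(w,y^{t-1})=\tfrac12\|w\|^2
+\tfrac12\sum_{\tau<t}(\bar y_\tau-b_\tau'w)^2+\text{const},
\end{equation}
where $\bar y_\tau$ is regarded as a function of $y^\tau$. This quadratic in $w$
has Hessian $J_t$ and minimizer $\hat W_t$.
\end{pf}

\begin{prop}\label{p:kf}
Fix a source.

i) Every generator gives $I(W;y^T)=\frac12\log\det J_{T+1}$.

ii) A generator minimizes the power if and only if
$\hat r_t=\E(r_t\mid\bar y^{t-1})$ almost surely for all $t\le T$. Write this
one-step predictor as $\hat r^T=\widehat\calG\bar y^T$. It is implemented by the
linear generator
\[
\calG^*=-\widehat\calG\,(I-\Zi\widehat\calG)^{-1}.
\]
In particular, $C_{T,n}$ and $P_{T,n}$ are obtained by optimizing over $(A,C)$
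alone, with $\calG=\calG^*$.
\end{prop}

\begin{pf}
i) By Lemma~\ref{l:post}, $h(W)-h(W\mid y^T)=\frac12\log\det J_{T+1}$.

ii) By the same lemma, $\E(r_t\mid\bar y^{t-1})=\gamma_t'\hat W_t$ and
\begin{equation}\label{pyth}
\E u_t^2=\gamma_t'J_t^{-1}\gamma_t+\E(\hat r_t-\gamma_t'\hat W_t)^2 .
\end{equation}
The first term does not depend on the generator. The second vanishes for all $t$
exactly when $\hat r^T=\widehat\calG\bar y^T$. This choice gives
$y^T=(I-\Zi\widehat\calG)\bar y^T$, and so $\hat r^T=-\calG^*y^T$.
\end{pf}

\subsection{The filter, the generator, and the control system}

The innovation $e_t:=y_t-\E(y_t\mid y^{t-1})=b_t'(W-\hat W_t)+N_t$ is a Gaussian
sequence with uncorrelated terms. Applying (\ref{rank1}) to
$J_{t+1}=J_t+b_tb_t'$ gives
\begin{gather}
K_{e,t}:=\E e_t^2=1+b_t'J_t^{-1}b_t=\det J_{t+1}/\det J_t,\label{ke}\\
J_{t+1}^{-1}=J_t^{-1}-J_t^{-1}b_tb_t'J_t^{-1}/K_{e,t},\qquad
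\hat W_{t+1}=\hat W_t+J_t^{-1}b_te_t/K_{e,t}.\label{rls}
\end{gather}
The last recursion is the smoother that recovers $W$. For the source of $\bbS$,
set
\[
\bbA:=\begin{bmatrix}A&0\\GC'&F\end{bmatrix},\quad
\bbC:=\begin{bmatrix}C\\H\end{bmatrix},\quad
\bbD:=\begin{bmatrix}C\\0\end{bmatrix},\quad
M_t:=\bbA^t\begin{bmatrix}I\\0\end{bmatrix}.
\]
Without feedback the joint state of source and channel is $M_tW$, so
$b_t=M_t'\bbC$ and $\gamma_t=M_t'\bbD$. The error in predicting this state is
$\bbX_t:=M_t(W-\hat W_t)$, with covariance $\Sigma_t=M_tJ_t^{-1}M_t'$. Thus
$K_{e,t}=1+\bbC'\Sigma_t\bbC$. Multiplying (\ref{rls}) by $M_{t+1}=\bbA M_t$, and
using the optimal generator, we get the KF equations
\begin{gather}
\bbX_{t+1}=\bbA\bbX_t-L_te_t,\qquad e_t=\bbC'\bbX_t+N_t,\qquad
u_t=\bbD'\bbX_t,\label{dyn}\\
L_t:=\frac{\bbA\Sigma_t\bbC}{K_{e,t}},\qquad \Sigma_{t+1}=\Ric(\Sigma_t),\qquad
\Ric(P):=\bbA P\bbA'-\frac{\bbA P\bbC\bbC'P\bbA'}{1+\bbC'P\bbC},\label{ric}
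\end{gather}
with $\bbX_0=(W,0)$ and $\Sigma_0=\diag(I,0)$.

These equations also solve the other two problems. For \emph{communication}, split
$L_t=(L_{1,t},L_{2,t})$ and put $(\hat x_t,\hat s_t):=(x_t,s_t)-\bbX_t$. Then
(\ref{chan}) and (\ref{dyn}) give a realization of $\calG^*$ with zero initial
state:
\begin{equation}\label{gen}
e_t=y_t-H'\hat s_t,\quad \hat s_{t+1}=F\hat s_t+L_{2,t}e_t,\quad
\hat x_{t+1}=A\hat x_t+L_{1,t}e_t,\quad \hat r_t=C'\hat x_t .
\end{equation}
For \emph{control}, view (\ref{dyn}) as a plant with measurement $e$, regulated
output $u$, and free gains $L_t$. For any gains, $M_tW-\bbX_t$ is a function of
$\bar y^{t-1}$ by induction, so $u_t$ is the error of a predictor of $r_t$. The KF
gains therefore minimize $\E\|u^T\|^2$. We write $\bbS^*$ for $\bbS$ with the
generator $\calG^*$.

\section{Coincidence of the fundamental limitations}\label{s:lim}

\subsection{Information and power}

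Let $\MMSE_{W,t}$ be the error covariance of $\E(W\mid y^t)$, with
$\MMSE_{W,-1}=I$. Let $\calI_{W,T}:=-\E\,\nabla_w^2\log p(W,y^T)$ be the Bayesian
Fisher information, and $\CRB_{W,T}:=\calI_{W,T}^{-1}$. Let $\PMMSE_{r,T}$ be the
covariance of the vector of optimal one-step prediction errors of $r^T$.

\begin{prop}\label{p:id}
i) For every source and generator,
\begin{align*}
I(W;y^T)&=I(r^T;y^T)=I(u^T\to y^T)\\
&=\tfrac12\log\det\bigl(I+\Zi\Gamma(\Zi\Gamma)'\bigr)
=\tfrac12\sum_{t=0}^T\log K_{e,t}\\
&=\tfrac12\log\det\calI_{W,T}=-\tfrac12\log\det\CRB_{W,T}
=-\tfrac12\log\det\MMSE_{W,T}.
\end{align*}
If the generator is linear, this number also equals $\BI_T$.

ii) In $\bbS^*$,
\[
\E\|u^T\|^2=\tr\PMMSE_{r,T}=\sum_{t=0}^T\bbD'\Sigma_t\bbD
=\sum_{t=0}^TC'A^t\,\MMSE_{W,t-1}\,(A^t)'C .
\]
\end{prop}

\begin{remark}\rm
The last sum is printed in \cite{le} with $\MMSE_{W,t}$. The index should be
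$t-1$, since $u_t$ is formed before $y_t$ is received.
\end{remark}

\begin{pf}
i) By the chain rule, $h(y^T\mid W)=h(y^T\mid r^T)=h(N^T)$. So (\ref{maxent})
gives the first line, and also the claim on $\BI_T$, because a linear generator
makes $y^T$ Gaussian. The remaining expressions all equal
$\frac12\log\det J_{T+1}$. For the second line, use $\det(I+MM')=\det(I+M'M)$ and
(\ref{ke}). For the third, (\ref{dens}) shows that
$\calI_{W,T}=J_{T+1}=\MMSE_{W,T}^{-1}$.

ii) This is (\ref{pyth}) with $\gamma_t'=\bbD'M_t=C'A^t$.
\end{pf}

\subsection{The tradeoffs}

Consider the three design problems below. Costs and merits are divided by $T+1$.
The predictor and smoother may be nonlinear, and
$\MSE_W:=\E(W-\hat W)(W-\hat W)'$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Problem & Design & Cost & Merit\\
\hline
Estimation & source, predictor $\hat r_t(\bar y^{t-1})$, smoother
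$\hat W(\bar y^T)$ & $\E\|r^T-\hat r^T\|^2$ & $-\frac12\log\det\MSE_W$\\
Communication & admissible input & $\E\|u^T\|^2$ & $I(u^T\to y^T)$\\
Control & admissible input & $\E\|u^T\|^2$ & $\BI_T$\\
\hline
\end{tabular}
\end{center}

\begin{prop}\label{p:trade}
Let $\calP>0$ and $\calR\ge0$. In each of the three problems, the supremum of the
merit at cost at most $\calP$ is $C_{T,T}(\calP)$, and the infimum of the cost at
merit at least $\calR$ is $P_{T,T}(\calR)$.
\end{prop}

\begin{remark}\rm
The Cover-Pombra capacity $C_T$ maximizes $\BI_T/(T+1)$ over a class of admissible
inputs that contains those of $\bbS$. Hence $C_T=C_{T,T}$, and likewise for the
inverse functions.
\end{remark}

\begin{pf}
Say that one design dominates another if its cost is no larger and its merit no
smaller. By Proposition~\ref{p:id}, each $\bbS^*$ gives an estimation design with
the same cost and merit. Conditional means are the best predictors and smoothers,
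so each estimation design is dominated by the communication design that uses its
source and the optimal generator. By (\ref{maxent}), each communication design is
dominated by the control design with the same input. It remains to pass from
control back to $\bbS^*$ with $n=T$.

Let $u$ be admissible, where we omit the superscript $T$. Centering $u$ keeps
$K_y$ and does not raise the cost, so assume $\E u=0$. By admissibility
$\calB:=\E uN'$ is strictly lower triangular. So is
$\calG:=\calB(I+\Zi\calB)^{-1}$, and $r:=u-\calG y$ satisfies
\[
\E rN'=\calB-\calG(I+\Zi\calB)=0 .
\]
The equations $u=r+\calG y$ and $y=\Zi u+N$ express $(u,y)$ linearly in $(r,N)$.
Replace $r$ by a Gaussian vector with covariance $K_r+\epsilon I$, independent of
$N$. This does not decrease $K_y$, and it raises the cost by $O(\epsilon)$.

The new $r$ is a source of $\bbS$ with $n=T$. Indeed, let
$\Gamma:=(K_r+\epsilon I)^{1/2}$, let $C'$ be its row $0$, and let
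$A:=\Gamma^{-1}U\Gamma$, where $U$ has ones on the superdiagonal and zeros
elsewhere. Then $C'A^t$ is row $t$ of the invertible matrix $\Gamma$ for $t\le T$,
so $(A,C')$ is observable and generates this source. By Propositions \ref{p:kf}
and \ref{p:id}, the corresponding $\bbS^*$ dominates $u$ up to an extra cost
$O(\epsilon)$.

Letting $\epsilon\to0$ shows that the infima agree. For the suprema, let $u$ have
cost at most $\calP$ and apply the construction to $\theta u$ with $0<\theta<1$.
The resulting cost is below $\calP$ for small $\epsilon$, and the merit of
$\theta u$ tends to that of $u$ as $\theta\to1$.
\end{pf}

\section{Asymptotic analysis}\label{s:ss}

Now fix an observable pair $(A,C')$ such that $A$ has no eigenvalue on the unit
circle. (Assumption (A2) of \cite{le} also requires $A$ and $F$ to have disjoint
spectra, which we do not need.) Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues
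of $A$ outside the circle, with multiplicity, and let $DI(A):=\prod_i|\lambda_i|$
be its degree of instability.

For symmetric $P$ with $1+\bbC'P\bbC\ne0$, the closed-loop matrix is, by
(\ref{rank1}),
\[
\bbA_P:=\bbA-\frac{\bbA P\bbC\bbC'}{1+\bbC'P\bbC}=\bbA(I+P\bbC\bbC')^{-1},
\qquad\text{and}\qquad \Ric(P)=\bbA_PP\bbA'=\bbA P\bbA_P' .
\]
Such a $P$ is a \emph{stabilizing solution} if $\Ric(P)=P$ and $\bbA_P$ is stable.
Multiplying $P-Q=P(I+\bbC\bbC'Q)-(I+P\bbC\bbC')Q$ by $\bbA_P$ on the left and by
$\bbA_Q'$ on the right gives the classical identity
\begin{equation}\label{diff}
\Ric(P)-\Ric(Q)=\bbA_P(P-Q)\bbA_Q' .
\end{equation}

\begin{prop}\label{p:ss}
Consider $\bbS^*$.

i) There is a unique stabilizing solution $\Sigma$. It has rank $k$, and
$\Sigma_t\to\Sigma$ geometrically.

ii) Let $K_e:=1+\bbC'\Sigma\bbC$ and $L:=\bbA\Sigma\bbC/K_e$. Then $L_t\to L$. For
each $\ell$, the law of $(\bbX,e,u)$ on $[t,t+\ell]$ converges to that of the
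stationary solution of (\ref{dyn}) with constant gain $L$. The sensitivity
function of that system, from $N$ to $e$, is the all-pass function
\[
S(z)=\prod_{i=1}^k\frac{z-\lambda_i}{z-\lambda_i^{-1}} .
\]

iii) The power tends to $\bbD'\Sigma\bbD$. With $\mathcal H(e)$ the entropy rate
of the innovation,
\begin{align*}
\lim_{T\to\infty}\frac{I(W;y^T)}{T+1}
&=\mathcal H(e)-\tfrac12\log2\pi\mathrm{e}=\tfrac12\log K_e=\log DI(A)
=\int_{-1/2}^{1/2}\log|S(\mathrm{e}^{j2\pi\theta})|\,d\theta\\
&=\lim_{T\to\infty}\frac{\log\det\calI_{W,T}}{2(T+1)}
=-\lim_{T\to\infty}\frac{\log\det\MMSE_{W,T}}{2(T+1)}
=-\lim_{T\to\infty}\frac{\log\det\CRB_{W,T}}{2(T+1)} .
\end{align*}
\end{prop}

\begin{pf}
i) \emph{The solution.} Let the columns of $V$ be a real basis of the unstable
invariant subspace of $\bbA$. Write $\bbA V=V\Lambda$ and $c:=V'\bbC$. Since $F$
is stable, $\Lambda$ has the eigenvalues $\lambda_1,\dots,\lambda_k$. If $(x,s)$
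is an eigenvector of $\bbA$ with eigenvalue $\lambda$ and $|\lambda|>1$, then
$s=(\lambda I-F)^{-1}GC'x$. Thus $x$ is an eigenvector of $A$, and
$C'x+H's=\Zi(\lambda)\,C'x\ne0$. So $c'$ annihilates no eigenvector of $\Lambda$,
that is, $(\Lambda^{-1},c')$ is observable. Consequently
\begin{equation}\label{omega}
\Omega:=\sum_{i\ge1}(\Lambda')^{-i}cc'\Lambda^{-i}>0,
\qquad\text{and}\qquad \Omega+cc'=\Lambda'\Omega\Lambda .
\end{equation}
Put $\Sigma:=V\Omega^{-1}V'$, which has rank $k$ (and is $0$ if $k=0$). From
$(I+\Sigma\bbC\bbC')V=V\Omega^{-1}(\Omega+cc')$ and (\ref{omega}) we get
\begin{equation}\label{flip}
\bbA_\Sigma V=V\Lambda(\Omega+cc')^{-1}\Omega=V\,\Omega^{-1}(\Lambda')^{-1}\Omega .
\end{equation}
Hence $\Ric(\Sigma)=\bbA_\Sigma V\Omega^{-1}\Lambda'V'=\Sigma$. The difference
$\bbA-\bbA_\Sigma=L\bbC'$ maps into the range of $V$, so $\bbA$ and $\bbA_\Sigma$
induce the same map modulo that range. By (\ref{flip}), \emph{the spectrum of
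$\bbA_\Sigma$ is that of $\bbA$ with each $\lambda_i$ replaced by
$\lambda_i^{-1}$}. Thus $\Sigma$ is a stabilizing solution. If $P$ is another,
(\ref{diff}) gives $P-\Sigma=\bbA_P^t(P-\Sigma)(\bbA_\Sigma')^t\to0$, so
$P=\Sigma$.

\emph{Convergence.} With the KF gains fixed, write the solution of (\ref{dyn}) for
an arbitrary initial state and noise sequence as
\[
\bbX_t=\Phi_t\bbX_0+\Psi_tN^{t-1},\qquad
\Phi_t=\bbA_{\Sigma_{t-1}}\cdots\bbA_{\Sigma_0}.
\]
Iterating (\ref{diff}) gives
\begin{equation}\label{iter}
\Sigma_t-\Sigma=\Phi_t(\Sigma_0-\Sigma)(\bbA_\Sigma')^t ,
\end{equation}
so we need to bound $\Phi_t$. Since $\Sigma_t=\Phi_t\Sigma_0\Phi_t'+\Psi_t\Psi_t'$
and $\Sigma_0=\diag(I,0)$, both $\Psi_t$ and the first block column of $\Phi_t$
have norm at most $\|\Sigma_t\|^{1/2}$. For the second block column, note that
$\bbX_\tau=(0,F^\tau s)$ and $N_\tau=-H'F^\tau s$ solve (\ref{dyn}) with
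$e_\tau=0$. Therefore
\[
\Phi_t\begin{bmatrix}0\\s\end{bmatrix}
=\begin{bmatrix}0\\F^ts\end{bmatrix}+\Psi_t\,(H'F^\tau s)_{\tau<t}.
\]
As $\sum_\tau\|F^\tau\|^2<\infty$, the norm $\|\Phi_t\|$ is at most a constant
times $1+\|\Sigma_t\|^{1/2}$. Since $\bbA_\Sigma$ is stable, (\ref{iter}) now
gives (\ref{key}). In particular
$\|\Sigma_t\|\le\|\Sigma\|+\kappa(1+\|\Sigma_t\|^{1/2})$, so $\Sigma_t$ is
bounded. Then (\ref{key}) shows that $\Sigma_t-\Sigma=O(\rho^t)$.

ii) By i), $L_t\to L$. Passing to the limit in
$\Sigma_{t+1}=\bbA_{\Sigma_t}\Sigma_t\bbA_{\Sigma_t}'+L_tL_t'$ shows that $\Sigma$
is the stationary covariance under the gain $L$. Convergence in law follows, since
$\bbX_t\sim\calN(0,\Sigma_t)$ is independent of $N_t,N_{t+1},\dots$. By
(\ref{rank1}) and the spectrum found above,
\[
S(z)=1-\bbC'(zI-\bbA_\Sigma)^{-1}L=\frac{\det(zI-\bbA)}{\det(zI-\bbA_\Sigma)}
=\prod_{i=1}^k\frac{z-\lambda_i}{z-\lambda_i^{-1}} .
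\]
On the unit circle $|z-\lambda|=|\lambda|\,|z-\bar\lambda^{-1}|$, and the list of
the $\lambda_i$ is invariant under conjugation. So $|S|=DI(A)$ there.

iii) The integrand is the constant $\log DI(A)$. By (\ref{rank1}) and
(\ref{omega}),
\[
K_e=1+c'\Omega^{-1}c=\frac{\det(\Omega+cc')}{\det\Omega}=DI(A)^2 .
\]
Finally, divide the identities of Proposition~\ref{p:id} by $T+1$, and use
$K_{e,t}\to K_e$, $\Sigma_t\to\Sigma$, and
$h(e^T)=\frac12\sum_{t\le T}\log(2\pi\mathrm{e}K_{e,t})$.
\end{pf}

\begin{remark}\label{r:bode}\rm
Let $S_y$ be the steady-state transfer function from $N$ to the channel output,
written $Y/N$ in \cite{le}. By (\ref{gen}) and (\ref{rank1}), with $L=(L_1,L_2)$,
\[
S_y(z)=S(z)\,\frac{\det(zI-F+L_2H')}{\det(zI-F)} .
\]
The mean of $\log|z-\mu|$ over the unit circle is $\log\max(1,|\mu|)$, so
\[
\int_{-1/2}^{1/2}\log|S_y(\mathrm{e}^{j2\pi\theta})|\,d\theta
=\log DI(A)+\log DI(F-L_2H').
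\]
Thus $S_y$ can replace $S$ in iii) exactly when $F-L_2H'$ has no eigenvalue
outside the unit circle. This can fail under (A2). Take $A=2$, $C=H=1$, $F=0$, and
$G=-9/10$. Then $V=(1,-9/20)'$, $c=11/20$, $\Omega=c^2/3$, and $L=\frac{30}{11}V$,
so $F-L_2H'=27/22$. The rate is $\log2$, whereas the integral of $\log|S_y|$ is
$\log(27/11)$. The excess is the entropy gain of a non-minimum-phase filter, a
phenomenon studied in \cite{dmo}.
\end{remark}

\section{Conclusions}

We derived the Liu-Elia equivalence from the density (\ref{dens}), the Lyapunov
equation in (\ref{omega}), and the inequality (\ref{key}). As in \cite{le}, the
steady-state statement concerns a fixed encoder. Whether the best such encoder
reaches the infinite-horizon capacity is a separate question, which has recently
been settled for stationary noise with a rational spectrum \cite{fs,suhan}.

\appendices
\section{A message of dimension $m+1$ suffices}

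This appendix is not used above. Proposition~6 of \cite{le} bounds the rank of the
optimal $K_r$ by $m+1$. Its proof uses waterfilling and a perturbation of the
channel, and concludes that the optimum is approached by sources of such rank.
Lemma~\ref{l:post} gives that conclusion directly. The fact that only the matrices
$\Pi_t$ below matter is known from \cite{ykt,skh}.

\begin{prop}
For every source there is a source with $W\in\mathbb{R}^{m+1}$ such that, under
their optimal generators, the two have the same $\E u_t^2$ and $K_{e,t}$ for all
$t\le T$, and hence the same power and rate.
\end{prop}

\begin{remark}\rm
In particular, any optimal source can be replaced by one of rank at most $m+1$. We
do not claim that every optimal source has such rank.
\end{remark}

\begin{pf}
Let $\tilde s_t$ be the error in predicting the feedback-free channel state from
$\bar y^{t-1}$, and let $\Pi_t$ be the covariance of the vector
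$(u_t,\tilde s_t)$. With $\xi_t:=F\tilde s_t+Gu_t$ we have
\[
e_t=u_t+H'\tilde s_t+N_t,\qquad \tilde s_{t+1}=\xi_t-\E(\xi_t\mid e_t).
\]
So $\Pi_t$ determines $\E u_t^2$, $K_{e,t}$, and $\Cov\tilde s_{t+1}$.

We build the new source, marked by $\circ$, one row at a time. Suppose its rows
before time $t$ give $\Cov\tilde s_t^\circ=\Cov\tilde s_t$, which is trivial for
$t=0$. The vector $\eta:=(J_t^\circ)^{1/2}(W^\circ-\hat W_t^\circ)$ is standard
Gaussian in $\mathbb{R}^{m+1}$, and $\tilde s_t^\circ=Q^\circ\eta$ for some matrix
$Q^\circ$. Let $q'$ be the first row of $\Pi_t^{1/2}$ and $Q$ the remaining rows.
Since $QQ'=Q^\circ(Q^\circ)'$, there is an orthogonal $O$ with $Q^\circ=QO$.
Choose $(\gamma_t^\circ)':=q'O(J_t^\circ)^{1/2}$. Then
$(u_t^\circ,\tilde s_t^\circ)=\Pi_t^{1/2}O\eta$ has covariance $\Pi_t$, which
completes the induction.
\end{pf}

\begin{thebibliography}{99}\small

\bibitem{sk} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive
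noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans.
Inf. Theory}, vol.~12, pp.~172--182, 1966.

\bibitem{cp} T.~M. Cover and S.~Pombra, ``Gaussian feedback capacity,''
\emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~37--43, 1989.

\bibitem{elia} N.~Elia, ``When Bode meets Shannon: Control-oriented feedback
communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol.~49,
pp.~1477--1488, 2004.

\bibitem{ykt} S.~Yang, A.~Kav\v{c}i\'c, and S.~Tatikonda, ``On the feedback
capacity of power-constrained Gaussian noise channels with memory,'' \emph{IEEE
Trans. Inf. Theory}, vol.~53, pp.~929--954, 2007.

\bibitem{le} J.~Liu and N.~Elia, ``Convergence of fundamental limitations in
feedback communication, estimation, and feedback control over Gaussian channels,''
arXiv:0910.0320, 2009.

\bibitem{grv} K.~Gallivan, X.~Rao, and P.~Van~Dooren, ``Singular Riccati equations
stabilizing large-scale systems,'' \emph{Linear Algebra Appl.}, vol.~415,
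pp.~359--372, 2006.

\bibitem{ksh} T.~Kailath, A.~H. Sayed, and B.~Hassibi, \emph{Linear Estimation}.
Prentice Hall, 2000.

\bibitem{kim} Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,''
arXiv:cs/0602091, 2006.

\bibitem{wan} N.~Wan, D.~Li, N.~Hovakimyan, and P.~G. Voulgaris, ``An
information-theoretic analysis of discrete-time control and filtering limitations
by the I-MMSE relationships,'' arXiv:2304.09274, 2023.

\bibitem{bocquet} M.~Bocquet, K.~S. Gurumoorthy, A.~Apte, A.~Carrassi,
C.~Grudzien, and C.~K.~R.~T. Jones, ``Degenerate Kalman filter error covariances
and their convergence onto the unstable subspace,'' \emph{SIAM/ASA J. Uncertain.
Quantif.}, vol.~5, pp.~304--333, 2017.

\bibitem{suhan} J.~Su and G.~Han, ``Feedback capacity of ARMA Gaussian channels: A
Hermite interpolation approach,'' arXiv:2612.26803, 2026.

\bibitem{am} B.~D.~O. Anderson and J.~B. Moore, \emph{Optimal Filtering}. Prentice
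Hall, 1979.

\bibitem{dmo} M.~S. Derpich, M.~M\"uller, and J.~{\O}stergaard, ``The entropy gain
of linear time-invariant filters and some of its implications,''
arXiv:1512.03655, 2015.

\bibitem{fs} D.~Fay and O.~Sabag, ``Feedback capacity of stationary Gaussian
channels: An optimal Schalkwijk-Kailath scheme,'' arXiv:2609.12069, 2026.

\bibitem{skh} O.~Sabag, V.~Kostina, and B.~Hassibi, ``Feedback capacity of MIMO
Gaussian channels,'' arXiv:2106.01994, 2021.

\end{thebibliography}

\end{document}
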